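\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,tikz}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,linktocpage]{hyperref}
\parskip\smallskipamount

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Counterexamples to \'Ad\'am's conjecture]{Counterexamples to \'Ad\'am's Conjecture on Edge Reversal in Simple Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\'Ad\'am conjectured in 1963 that every digraph with a directed cycle has an edge whose reversal decreases the number of directed cycles. Counterexamples with parallel edges have been known since the 1980s. We disprove the conjecture for simple digraphs. Our results comprise an explicit counterexample on $36$ vertices; an infinite family in which every reversal creates at least $2-o(1)$ times as many cycles as it destroys; and another in which every reversal raises the total number of cycles by more than six per cent. All these digraphs are $3$-regular and have no pair of opposite edges. They are twisted covers of a multigraph that is extremal in the analysis of policy iteration on deterministic Markov decision problems.
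\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:introduction}

A \textit{digraph} consists of a finite set of vertices and a finite set of directed edges between them. One measure of how far a digraph is from being acyclic is its number of directed \textit{cycles}. To \textit{reverse} an edge is to exchange its head and its tail. A reversal destroys every cycle through the edge, and creates a cycle from every other path that leads from the old tail to the old head.

Any loopless digraph can be made acyclic by reversals: order the vertices, and reverse the edges that point backwards. At the Smolenice symposium of 1963, \'Ad\'am~\cite{Adam} conjectured that progress can always be made one edge at a time: \textit{every digraph that has a cycle has an edge whose reversal decreases the number of cycles}. In the language of local search, the conjecture says that every local minimum of the number of cycles is a global minimum.

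The conjecture fails when parallel edges are allowed (Grinberg~\cite{Grinberg}, Jir\'asek~\cite{Jirasek87}, Thomassen~\cite{Thomassen}). The usual way to remove parallel edges is to subdivide them, but that does not help here: reversing one half of a subdivided edge destroys cycles and creates none. For simple digraphs, the conjecture has to our knowledge remained open (see Bang-Jensen and Gutin~\cite{BangJensenGutin}, Jir\'asek~\cite{Jirasek92}). In this article, we show that it is false.

A related count appears in the work of Goenka \textit{et al.}~\cite{Goenka}, who bound the running time of policy iteration by converting counts of paths into counts of cycles, and then controlling the latter through linear recurrences. For outdegree $3$, their extremal multigraph $G_{n,3}$ has vertex set $\Z/n\Z$, two edges from $t$ to $t+1$, and one edge from $t$ to $t+2$. Its cycles are counted by the recurrence $S_m=2S_{m-1}+S_{m-2}$, whose growth rate is $\alpha=1+\sqrt2$. Our examples are simple digraphs that cover $G_{n,3}$.

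The following informal calculation explains why such covers are promising. Let $(u,v)$ be an edge that advances $t$ by one. A walk from $u$ to $v$ that goes around a given number of times advances two units more than a walk from $v$ to $u$ that does the same. Hence there are about $\alpha^2$ times as many of the former. Forbidding $(u,v)$ as the first and as the last edge costs a factor of $(1-1/\alpha)^2$, which leaves a ratio of $(\alpha-1)^2=2$ in favour of the cycles created. This calculation ignores self-intersections, and so cannot be trusted if cycles are able to go around many times. We prevent them from doing so by closing up the cover with a reflection. The resulting digraph lies on a Klein bottle, where no cycle can go around more than twice.

\subsection{Results.}
For integers $w\ge3$ and $n\ge5$, we construct a simple digraph $D_{w,n}$ on $wn$ vertices, without opposite edges, in which every vertex has indegree and outdegree $3$. Let $C(D)$ denote the number of cycles in a digraph $D$, and let $D^e$ be the digraph obtained by reversing its edge $e$. Our main result (Theorem~\ref{thm:main}) is that the $36$-vertex digraph $D=D_{4,9}$ satisfies
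\begin{equation}
\label{eqn:intro-main}
C(D^e)\ge C(D)+19447\quad\text{for every edge }e.
\end{equation}
The proof rests on closed formulas, whose evaluation can be checked by hand.

The failure persists in large digraphs, in two different senses. When $w\ge n$ and $n\to\infty$, every reversal in $D_{w,n}$ creates at least $2-o(1)$ times as many cycles as it destroys (Theorem~\ref{thm:wide}). When $w=4$ and $n$ is sufficiently large, the digraph $D=D_{4,n}$ satisfies
\begin{equation}
\label{eqn:intro-narrow}
C(D^e)>1.06\,C(D)\quad\text{for every edge }e
\end{equation}
(Theorem~\ref{thm:narrow}). Every cycle of $D_{w,n}$ has at least $n/2$ edges, so excluding short directed cycles does not rescue the conjecture.

Section~\ref{sec:background} fixes terminology and reviews earlier work. Section~\ref{sec:cycles} defines our digraphs and develops the tools for counting their cycles. Section~\ref{sec:reversal} applies these tools to prove theorems \ref{thm:main} and \ref{thm:wide}. Section~\ref{sec:narrow} proves \eqref{eqn:intro-narrow}. It does not use the closed formulas, and thus gives a second disproof of the conjecture.

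\section{Edge reversal}
\label{sec:background}

We first express the effect of a reversal in terms of paths, and then recall what is known about it.

\subsection{Digraphs and cycles.}
Walks, paths, and cycles are always directed. Paths and cycles do not repeat vertices, and a cycle has no distinguished starting vertex. A digraph is \textit{simple} if it has no self-loops and no parallel edges. It is an \textit{oriented graph} if, in addition, it has no two opposite edges $(u,v)$ and $(v,u)$. It is \textit{$k$-regular} if all indegrees and outdegrees equal $k$. Reversing an edge of an oriented graph yields an oriented graph. Hence a counterexample of this kind does not depend on any convention regarding cycles of length two.

\subsection{Lost and gained cycles.}

\begin{definition}
For an edge $e=(u,v)$ of an oriented graph $D$, let $C^-(e)$ be the number of paths from $v$ to $u$. Let $C^+(e)$ be the number of paths from $u$ to $v$ other than $e$ itself.
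\end{definition}

These numbers count the cycles of $D$ through $e$ and the cycles of $D^e$ through $(v,u)$, respectively. All other cycles are common to the two digraphs, and so
\begin{equation}
\label{eqn:change}
C(D^e)-C(D)=C^+(e)-C^-(e).
\end{equation}

\subsection{Known results on \'Ad\'am's conjecture.}
Replacing each edge of a digraph by $k$ parallel edges gives weight $k^\ell$ to a cycle of length $\ell$, so that the longest cycles dominate when $k$ is large. Thomassen~\cite{Thomassen} applies this operation to Cartesian products of two directed cycles in which every reversal lengthens the longest cycle. Other counterexamples with parallel edges are due to Grinberg~\cite{Grinberg} and Jir\'asek~\cite{Jirasek87,Jirasek05}; the last of these articles starts from non-Hamiltonian circulant digraphs. Positive results are available for restricted classes of simple digraphs (Jir\'asek~\cite{Jirasek92}) and of tournaments (Reid~\cite{Reid}).

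Thomassen's examples are the closest precedent for ours, since they are grids on a torus and exploit a global restriction on cycles. The restriction that we use concerns how often a cycle can go around, and it does not have to be amplified by edge multiplicities.

\section{Number of cycles in twisted covers}
\label{sec:cycles}

The goals of this section are Lemma~\ref{lem:winding}, which limits how often a cycle can go around, and lemmas \ref{lem:determinant} and \ref{lem:sum}, which count the cycles that go around twice.

The ingredients have classical origins. Lemma~\ref{lem:winding} is a discrete form of a well-known fact about simple closed curves on the Klein bottle (see Lickorish~\cite{Lickorish}). Lemma~\ref{lem:determinant} uses the path-switching argument of Karlin and McGregor~\cite{KarlinMcGregor}, Lindstr\"om~\cite{Lindstrom}, and Gessel and Viennot~\cite{GesselViennot}, in a periodic form such as that of Gessel and Zeilberger~\cite{GesselZeilberger}. We prove all the statements that we need.

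\subsection{Definitions.}
Let $\Lambda$ be the infinite digraph whose vertices are the pairs $(x,t)\in\Z^2$ with $x\equiv t\pmod2$. Each vertex $(x,t)$ has two \textit{short} edges, to $(x-1,t+1)$ and $(x+1,t+1)$, and one \textit{long} edge, to $(x,t+2)$. We refer to $x$ as the \textit{position} and to $t$ as the \textit{time}.

\begin{definition}
\label{def:cover}
Let $w\ge3$, $n\ge5$, and $c\equiv n\pmod2$. The \textit{twisted cover} $D_{w,n}$ is the quotient of $\Lambda$ by the group generated by the automorphisms
\begin{equation*}
\tau(x,t)=(x+2w,t)\qquad\text{and}\qquad\gamma(x,t)=(c-x,t+n).
\end{equation*}
\end{definition}

Concretely, the vertices of $D_{w,n}$ are the $wn$ pairs $(x,t)$ with $x\in\Z/2w\Z$, $0\le t<n$, and $x\equiv t\pmod2$. The edges are as in $\Lambda$, where $(x,n)$ is read as $(c-x,0)$ and $(x,n+1)$ as $(c-x,1)$. The digraph is $3$-regular. The three edges leaving a vertex have distinct heads, and since $n\ge5$ there are no self-loops or opposite edges. Thus $D_{w,n}$ is an oriented graph. Forgetting positions gives a covering map onto $G_{n,3}$.

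\begin{remark}
\label{rem:normalise}
A translation of $\Lambda$ by $(a,b)$, where $a\equiv b\pmod 2$, changes $c$ to $c+2a$. The reflection $x\mapsto-x$ changes $c$ to $-c$. Hence the isomorphism type of $D_{w,n}$ does not depend on $c$. Moreover, provided we consider all values of $c$, it suffices to study the short edge from $(0,0)$ to $(1,1)$ and the long edge from $(0,0)$ to $(0,2)$.
\end{remark}

For the purpose of counting only, we subdivide the long edge leaving $(x,t)$ by the \textit{midpoint} $(x,t+1)$, both in $\Lambda$ and in $D_{w,n}$. This affects neither the number of cycles nor the number of paths between two vertices. Vertices and midpoints are together called \textit{points}, so the points of $\Lambda$ make up all of $\Z^2$. Every step now advances time by one. A step from a vertex changes the position by $-1$, $0$, or $1$, while a step from a midpoint leaves it unchanged.

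A \textit{track} is a walk in the subdivided $\Lambda$. A walk in $D_{w,n}$ lifts to a unique track once a lift of its first point is chosen. Its \textit{duration} is its number of steps after subdivision. For $0\le t<n$, \textit{layer} $t$ of $D_{w,n}$ consists of the $2w$ points with time $t$. The \textit{winding number} of a cycle is its duration divided by $n$. Two tracks over the same time interval \textit{meet} if at some time their positions agree modulo $2w$.

Let $d_m(j)$ be the number of walks in $\Lambda$ from $(0,0)$ to the vertex $(j,m)$, taken to be zero if $j\not\equiv m\pmod2$ or $m<0$. Then $d_m(-j)=d_m(j)$, and
\begin{equation}
\label{eqn:recurrence}
d_m(j)=d_{m-1}(j-1)+d_{m-1}(j+1)+d_{m-2}(j)\qquad(m\ge1).
\end{equation}
These are the Delannoy numbers: $d_{a+b}(a-b)=\sum_k2^k\binom ak\binom bk$ for $a,b\ge0$. The Laurent polynomials $U_m(\zeta)=\sum_jd_m(j)\zeta^j$ satisfy $U_m=(\zeta+\zeta^{-1})U_{m-1}+U_{m-2}$. In particular, $S_m=U_m(1)$ is the sequence $1,2,5,12,\dots$ of Goenka \textit{et al.}~\cite{Goenka}, for which $S_n+S_{n-2}$ counts the cycles that go once around $G_{n,3}$. We set
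\begin{equation}
\label{eqn:T}
T=\frac{S_n+S_{n-2}}2=\frac{\alpha^n+(-\alpha)^{-n}}2,\qquad\text{where }\alpha=1+\sqrt2.
\end{equation}
We also need the periodic sums
\begin{equation*}
\bar d_m(j)=\sum_{k\in\Z}d_m(j+4wk)\qquad\text{and}\qquad\dd_m(j)=\bigl(\bar d_m(j),\,\bar d_m(j+2w)\bigr).
\end{equation*}
Both are even in $j$ and satisfy \eqref{eqn:recurrence}. For vectors $f,g\in\Z^2$, we write $f\cdot g$ for the usual inner product, and $|f|$ for the sum of the coordinates of $f$.

\subsection{A bound on the winding number.}
Our first lemma says that tracks cannot pass each other without meeting.

\begin{lemma}
\label{lem:order}
Let two tracks have positions $x_t$ and $x'_t$ at time $t$, and suppose that they do not meet. If $0<x'_t-x_t<2w$ holds initially, then it holds throughout.
\end{lemma}

\begin{proof}
In one step, the difference $x'_t-x_t$ changes by at most $1$, unless both tracks are at vertices. In that case it is even, and changes by at most $2$. So the difference never jumps over an even integer. By assumption it never equals $0$ or $2w$.
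\end{proof}

\begin{lemma}
\label{lem:winding}
Every cycle of $D_{w,n}$ has winding number $1$ or $2$.
\end{lemma}

\begin{proof}
A cycle with winding number $k$ has $k$ points in layer $0$. Represent their positions as $x_1<\dots<x_k<x_1+2w$. These points cut the cycle into $k$ walks, which lift to tracks from $(x_i,0)$ to points $(x_i',n)$. No two of the tracks meet, so Lemma~\ref{lem:order} gives $x'_1<\dots<x'_k<x'_1+2w$.

The point $(x'_i,n)$ is identified with $(c-x'_i,0)$. Therefore the map that sends each of the $k$ points to the next one along the cycle reverses their cyclic order in the layer. It must then have the form $i\mapsto a-i\pmod k$ for some $a$, and so it is an involution. It is also a cyclic permutation of $k$ points, whence $k\le2$.
\end{proof}

\subsection{Counting pairs of disjoint walks.}
\label{subsec:pairs}
Fix $r\in\{1,2\}$, which will be the duration of the edge to be reversed. We cut $D_{w,n}$ at layers $0$ and $r$. The letters $p,q$ denote integer positions at time $r$, and $y,z$ denote integer positions at time $0$.

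\begin{definition}
Let $K(p,q;y,z)$ be the number of pairs of walks in $D_{w,n}$, each of duration $n-r$ and with no point in common, of which the first goes from $(p,r)$ to $(y,0)$ and the second from $(q,r)$ to $(z,0)$.
\end{definition}

For $\epsilon\in\{0,1\}$, let $\omega_\epsilon(p,y)$ be the number of tracks from $(p,r)$ that end at time $n$ in a position congruent to $c-y+2w\epsilon$ modulo $4w$. Put $\omega=(\omega_0,\omega_1)$. Then $|\omega(p,y)|$ counts the walks of duration $n-r$ from $(p,r)$ to $(y,0)$ in $D_{w,n}$. Further, let $L(p,y)$ be the number of tracks from $(p,r)$ that end at time $2n$ in a position congruent to $y$ modulo $4w$. A midpoint has a unique successor and a unique predecessor. Hence, if $i$ of the two points $(p,r)$ and $(y,0)$ are midpoints, we have
\begin{equation}
\label{eqn:omega}
\omega(p,y)=\dd_{n-r-i}(c-y-p)\qquad\text{and}\qquad L(p,y)=\bar d_{2n-r-i}(y-p).
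\end{equation}
Finally, define
\begin{equation*}
\delta(p,q;y,z)=\omega(p,y)\cdot\omega(q,z)-\omega(p,z)\cdot\omega(q,y).
\end{equation*}
This expression changes sign if we exchange $p$ with $q$, or $y$ with $z$.

\begin{lemma}
\label{lem:determinant}
If $p\equiv q$ or $y\equiv z\pmod{2w}$, then $\delta(p,q;y,z)=0$. If $p\le q\le p+2w$ and $z\le y\le z+2w$, then $K(p,q;y,z)=\delta(p,q;y,z)$.
\end{lemma}

\begin{proof}
Consider the pairs of tracks from $(p,r)$ and $(q,r)$ to time $n$ whose final positions have sum congruent to $2c-y-z$ modulo $4w$. The first product in $\delta$ counts those pairs whose final positions are, in order, $c-y$ and $c-z$ modulo $2w$. The second product counts those with the two residues exchanged.

If two tracks meet, exchange their sequences of steps after the first meeting. This operation is an involution. It preserves the sum of the final positions, and exchanges their residues modulo $2w$. So the pairs that meet cancel in $\delta$. If $p\equiv q$ or $y\equiv z\pmod{2w}$, then all the pairs counted meet, and $\delta=K=0$.

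Now let $p<q<p+2w$ and $z<y<z+2w$. By Lemma~\ref{lem:order}, in a pair that does not meet, the second final position exceeds the first by an amount in $(0,2w)$. For the first order of residues, the final positions are therefore $c-y+2wk$ and $c-z+2wk$ for some $k$, and the condition on their sum holds automatically. For the second order, they are $c-z+2wk$ and $c-y+2w(k+1)$, and the condition fails. Thus $\delta$ counts exactly the lifts of the pairs counted by $K$.
\end{proof}

A \textit{segment} is a walk of duration $r$ in $D_{w,n}$ from layer $0$ to layer $r$. We represent it by a track from $(y,0)$ to $(q,r)$, which is unique up to translation by a multiple of $2w$. Adding $2w$ to both $y$ and $q$ fixes $\omega(q,y)$, and exchanges the coordinates of both $\omega(p,y)$ and $\omega(q,z)$. So $\delta(p,q;y,z)$ does not depend on the representative. In a sum over segments $\sigma$, the letters $y$ and $q$ always refer to the ends of $\sigma$.

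In Lemma~\ref{lem:sum}, we evaluate the sum of $\delta$ over all segments.

\begin{lemma}
\label{lem:sum}
For all $p$ and $z$, we have $\sum_\sigma\delta(p,q;y,z)=L(p,z)-T\,|\omega(p,z)|$.
\end{lemma}

\begin{proof}
Fix a representative of each segment. Cut a track counted by $L(p,z)$ at times $n$ and $n+r$. Its middle part is $\tau^k\gamma(\sigma)$ for a unique segment $\sigma$ and integer $k$. The first part then ends at position $c-y+2wk$. Applying $\tau^k\gamma^{-1}$ to the last part gives a track from $(q,r)$ to time $n$, with final position congruent to $c-z+2wk$ modulo $4w$. This decomposition is reversible. Grouping by the parity of $k$, we obtain
\begin{equation*}
L(p,z)=\sum_\sigma\omega(p,y)\cdot\omega(q,z).
\end{equation*}

It remains to show that $\sum_\sigma\omega_\epsilon(q,y)=T$ for each $\epsilon$. Let $c'=c+2w\epsilon$. The sum counts tracks $(x_t)_{0\le t\le n}$ with $x_0+x_n\equiv c'\pmod{4w}$, up to translation by multiples of $2w$. Equivalently, it counts tracks with $x_0+x_n=c'$. Such a track with displacement $j=x_n-x_0$ starts at position $(c'-j)/2$. Both its ends are vertices if $j\equiv c'\pmod4$, and both are midpoints if $j\equiv c'+2\pmod4$. With $\ii=\sqrt{-1}$, their number is therefore
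\begin{equation*}
\sum_{j\equiv c'\ (4)}d_n(j)+\sum_{j\equiv c'+2\ (4)}d_{n-2}(j)
=\frac{S_n+\ii^{-c'}U_n(\ii)}2+\frac{S_{n-2}-\ii^{-c'}U_{n-2}(\ii)}2.
\end{equation*}
The recurrence for $U_m$ gives $U_n(\ii)=U_{n-2}(\ii)$, so the right-hand side is $T$.
\end{proof}

\section{Bounds for edge reversal in twisted covers}
\label{sec:reversal}

We now compute $C^-(e)$ and bound $C^+(e)$ from below. By Remark~\ref{rem:normalise}, we may take $e=(u,v)$ with $u=(0,0)$ and $v=(2-r,r)$, where $r=1$ for a short edge and $r=2$ for a long one. Put $m=n-r$ and $j=c-(2-r)$, so that $j\equiv m\pmod2$. Define the vectors
\begin{align*}
f&=\dd_m(j),\\
g_\pm&=\dd_m(j\pm2)+\dd_{m-1}(j\pm1),\\
h_\pm&=\dd_m(j\pm4)+2\dd_{m-1}(j\pm3)+\dd_{m-2}(j\pm2),
\end{align*}
and the number
\begin{equation*}
L_r=\bar d_{2n-r}(r+2)+2\bar d_{2n-r-1}(r+1)+\bar d_{2n-r-2}(r).
\end{equation*}
When a set appears as an argument of $\omega$, $L$, $K$, or $\delta$, we sum over its elements. By antisymmetry, $\delta$ vanishes if its first two arguments are the same set, and also if its last two are.

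\subsection{Formulas for lost and gained cycles.}

\begin{proposition}
\label{prop:lost}
For $r\in\{1,2\}$, we have $C^-(e)=\bar d_{2n-r}(2-r)-(T-1)|f|$.
\end{proposition}

\begin{proof}
Write $p=2-r$. By Lemma~\ref{lem:winding}, a cycle through $e$ has winding number $1$ or $2$. There are $|\omega(p,0)|=|f|$ of the former. One of the latter consists of $e$, a segment $\sigma$ disjoint from $e$, and a pair of walks counted by $K(p,q;y,0)$. By Lemma~\ref{lem:order}, we can represent $\sigma$ with $0<y<2w$ and $p<q<p+2w$. Then $K=\delta$ by Lemma~\ref{lem:determinant}.

A segment that is not disjoint from $e$ contains $u$ or $v$, and so has $\delta(p,q;y,0)=0$. We may therefore sum over all segments. By Lemma~\ref{lem:sum} and \eqref{eqn:omega}, there are $\bar d_{2n-r}(2-r)-T|f|$ cycles of winding number $2$ through $e$.
\end{proof}

The cycles gained pass through the reversed edge as shown in Figure~\ref{fig:reversal}.

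\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.8,>=stealth]
\foreach \s in {0,8}{
  \begin{scope}[xshift=\s cm]
  \clip (-1.4,-2.4) rectangle (3.4,2.4);
  \foreach \a in {-3,...,3}{\foreach \b in {-3,...,3}{
    \pgfmathtruncatemacro{\x}{2*\b+\a}
    \draw[gray!45] (\a,\x)--(\a+1,\x+1) (\a,\x)--(\a+1,\x-1) (\a,\x)--(\a+2,\x);
    \fill[gray] (\a,\x) circle (2pt);}}
  \end{scope}}
\draw[very thick,->] (0,2)--(1,1);
\draw[very thick,dashed,red,->] (1,1)--(0,0);
\draw[very thick,->] (0,0)--(1,-1);
\node at (-0.45,0.2) {$u$};
\node at (1.45,1.2) {$v$};
\begin{scope}[xshift=8cm]
\draw[very thick,->] (0,2)--(1,1);
\draw[very thick,->] (1,1)--(2,0);
\draw[very thick,dashed,red,->] (2,0)--(0,0);
\draw[very thick,->] (0,0)--(1,-1);
\draw[very thick,->] (1,-1)--(2,-2);
\node at (-0.45,0.2) {$u$};
\node at (2.45,0.2) {$v$};
\end{scope}
\end{tikzpicture}
\caption{Part of a cycle through a reversed short edge (left) and a reversed long edge (right). Time increases to the right, and position upwards. The grey edges point to the right, and the reversed edge is dashed.}
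\label{fig:reversal}
\end{figure}

\begin{proposition}
\label{prop:short}
If $e$ is short, then $C^+(e)\ge L_1-2(T-1)|f|+E_1$, where
\begin{equation*}
E_1=2f\cdot f-g_+\cdot g_-.
\end{equation*}
\end{proposition}

\begin{proof}
A path from $u$ to $v$ other than $e$ first steps to a point $(p,1)$ with $p\in P=\{-1,0\}$. Its last step is from a point $(z,0)$ with $z\in Z=\{1,2\}$. We count the paths of durations $n+1$ and $2n+1$. From \eqref{eqn:omega} and \eqref{eqn:recurrence}, we obtain $\omega(1,0)=f$, $\omega(P,0)=g_+$, $\omega(1,Z)=g_-$, and
\begin{equation}
\label{eqn:two-f}
\omega(P,Z)=\dd_m(j)+\dd_{m-1}(j+1)+\dd_{m-1}(j-1)+\dd_{m-2}(j)=2f.
\end{equation}

A walk of duration $n-1$ from $(p,1)$ to $(z,0)$ visits each layer once, so it is a path avoiding $u$ and $v$. This gives $2|f|$ paths of duration $n+1$.

A path of duration $2n+1$ is specified by $p$, $z$, a segment $\sigma$ avoiding $u$ and $v$, and a pair of walks counted by $K(p,q;y,z)$. Represent $\sigma$ with $0<y<2w$ and $1<q<2w+1$. The midpoint $(1,0)$ leads only to $v$, and the midpoint $(2w,1)$ is reached only from $u$. Hence $y\ge2$ and $q\le2w-1$, and Lemma~\ref{lem:determinant} applies for all $p\in P$ and $z\in Z$. The number of these paths is thus the sum of $\delta(P,q;y,Z)$ over the segments avoiding $u$ and $v$.

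By Lemma~\ref{lem:sum}, the sum over all segments is $L(P,Z)-2T|f|=L_1-2T|f|$. Five segments must be removed. The two with $y=0$ and $q\in P$ contribute $\delta(P,P;0,Z)=0$. The two with $y\in Z$ and $q=1$ contribute $\delta(P,1;Z,Z)=0$. The fifth is $e$, which contributes
\begin{equation*}
\delta(P,1;0,Z)=g_+\cdot g_--2f\cdot f=-E_1.
\end{equation*}
So there are $L_1-2T|f|+E_1$ paths of duration $2n+1$.
\end{proof}

\begin{proposition}
\label{prop:long}
If $e$ is long, then $C^+(e)\ge2+2\bigl(L_2-2(T-1)|f|+E_2\bigr)$, where
\begin{equation*}
E_2=3(2f\cdot f-g_+\cdot g_-)+2f\cdot(g_++g_-)-h_+\cdot g_--h_-\cdot g_+.
\end{equation*}
\end{proposition}

\begin{proof}
There are two paths of duration $2$ other than $e$, through $(-1,1)$ and through $(1,1)$. Next, we count the paths of durations $n+2$ and $2n+2$ that leave $u$ through $(-1,1)$ and enter $v$ through $(1,1)$. Such a path continues from $(-1,1)$ to a point $(p,2)$ with $p\in P=\{-2,-1\}$. It reaches $(1,1)$ from a point $(z,0)$ with $z\in Z=\{1,2\}$. By \eqref{eqn:omega} and the calculation in \eqref{eqn:two-f},
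\begin{gather*}
\omega(0,0)=f,\qquad\omega(P,Z)=2f,\qquad\omega(P,P)=h_+,\qquad\omega(Z,Z)=h_-,\\
\omega(P,0)=\omega(0,P)=g_+,\qquad\omega(Z,0)=\omega(0,Z)=g_-.
\end{gather*}
As before, there are $2|f|$ paths of duration $n+2$.

A path of duration $2n+2$ is specified by $p$, $z$, a segment avoiding $u$, $v$, and $(\pm1,1)$, and a pair of walks counted by $K(p,q;y,z)$. The admissible segments are exactly those that can be represented with middle position in $[2,2w-2]$. Their ends $y$ and $q$ lie in the same interval, because an even middle position is a midpoint. Hence Lemma~\ref{lem:determinant} applies, and we must sum $\delta(P,q;y,Z)$ over the admissible segments.

The sum over all segments is $L_2-2T|f|$. Write $\delta_0=\delta(P,0;0,Z)=g_+\cdot g_--2f\cdot f$. We remove the segments with middle position $0$, $-1$, or $1$.
\begin{enumerate}
\item The only segment with middle position $0$ is $e$, which contributes $\delta_0$.
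\item For middle position $-1$, the ends $y$ and $q$ range independently over $P\cup\{0\}$. The terms with $q\in P$ sum to zero. What remains is $\delta_0+\delta(P,0;P,Z)=\delta_0+h_+\cdot g_--2f\cdot g_+$.
\item For middle position $1$, the ends range independently over $Z\cup\{0\}$. The terms with $y\in Z$ sum to zero. What remains is $\delta_0+\delta(P,Z;0,Z)=\delta_0+g_+\cdot h_--2f\cdot g_-$.
\end{enumerate}
These contributions add up to $-E_2$. So the two durations together give $L_2-2(T-1)|f|+E_2$ paths.

The paths that leave $u$ through $(1,1)$ and enter $v$ through $(-1,1)$ are counted by reflecting positions. The reflection replaces $j$ with $-j$, which fixes $f$ and exchanges the subscripts $+$ and $-$. The count is therefore the same.
\end{proof}

\subsection{A counterexample on 36 vertices.}
We can now prove our main result.

\begin{theorem}
\label{thm:main}
The $3$-regular oriented graph $D=D_{4,9}$ has $36$ vertices, contains a cycle, and satisfies $C(D^e)\ge C(D)+19447$ for every edge $e$. In particular, \'Ad\'am's conjecture is false for simple digraphs.
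\end{theorem}

\begin{proof}
The expressions in propositions \ref{prop:lost}--\ref{prop:long} are unchanged under $j\mapsto-j$. They are also unchanged under $j\mapsto j+8$, which exchanges the coordinates of every vector. Hence it suffices to take $j\in\{0,2,4\}$ for short edges ($m=8$), and $j\in\{1,3\}$ for long edges ($m=7$).

We have $T=(2378+408)/2=1393$. The recurrence \eqref{eqn:recurrence} gives the following sums over residue classes modulo $16$, in which we display all the non-zero terms.
\begin{align*}
\bar d_{17}(1)&=598417+33+1=598451,&\bar d_{16}(0)&=265729+1+1=265731,\\
\bar d_{17}(3)&=433905+481=434386,&\bar d_{16}(4)&=134245+421=134666,\\
\bar d_{16}(2)&=224143+31=224174,&\bar d_{15}(3)&=75517+29=75546,\\
\bar d_{15}(1)&=108545+1=108546,&\bar d_{14}(2)&=40081+1=40082.
\end{align*}
Thus $L_1=991280$ and $L_2=325840$, and the propositions read
\begin{align*}
C^-(e)&=598451-1392|f|,&C^+(e)&\ge991280-2784|f|+E_1&&(r=1),\\
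C^-(e)&=265731-1392|f|,&C^+(e)&\ge2+2(325840-2784|f|+E_2)&&(r=2).
\end{align*}
The same recurrence gives
\begin{align*}
\dd_8(0)&=(321,2),&\dd_8(2)&=(231,15),&\dd_8(4)&=(85,85),&\dd_8(6)&=(15,231),\\
\dd_7(1)&=(129,1),&\dd_7(3)&=(61,13),&\dd_7(5)&=(13,61),&\dd_7(7)&=(1,129),\\
\dd_6(0)&=(63,0),&\dd_6(2)&=(41,1),&\dd_6(4)&=(11,11),&\dd_6(6)&=(1,41),\\
\dd_5(1)&=(25,0),&\dd_5(3)&=(9,1),&\dd_5(5)&=(1,9).
\end{align*}
Substituting these values yields Table~\ref{tab:counts}. The result follows from its last row and \eqref{eqn:change}.
\end{proof}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|ccc|cc|}
\hline
&\multicolumn{3}{c|}{Short edges}&\multicolumn{2}{c|}{Long edges}\\
$j$&$0$&$2$&$4$&$1$&$3$\\ \hline
$f$&$(321,2)$&$(231,15)$&$(85,85)$&$(129,1)$&$(61,13)$\\
$g_+$&$(360,16)$&$(146,98)$&$(28,292)$&$(102,14)$&$(24,72)$\\
$g_-$&$(360,16)$&$(450,3)$&$(292,28)$&$(192,1)$&$(170,2)$\\
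$h_+$&--&--&--&$(44,84)$&$(4,220)$\\
$h_-$&--&--&--&$(168,15)$&$(280,1)$\\
$E_r$&$76234$&$41178$&$12548$&$91062$&$28348$\\ \hline
$C^-(e)$&$148835$&$256019$&$361811$&$84771$&$162723$\\
Lower bound on $C^+(e)$&$168282$&$347594$&$530548$&$109966$&$296346$\\ \hline
Difference&$19447$&$91575$&$168737$&$25195$&$133623$\\ \hline
\end{tabular}
\medskip
\caption{Cycles lost and gained by reversing an edge of $D_{4,9}$.}
\label{tab:counts}
\end{table}

\subsection{Edge reversal in wide covers.}
In Theorem~\ref{thm:wide}, we justify the factor of $2$ suggested in the introduction.

\begin{theorem}
\label{thm:wide}
For every $\varepsilon>0$, there exists $n_0$ such that the following holds whenever $w\ge n\ge n_0$. Every short edge $e$ of $D_{w,n}$ satisfies $C^+(e)\ge(2-\varepsilon)C^-(e)$, and every long edge satisfies $C^+(e)\ge(4-\varepsilon)C^-(e)$. Moreover, $C^-(e)>0$ for every edge.
\end{theorem}

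\begin{proof}
For $|\theta|\le\pi/2$, let $\lambda(\theta)=\cos\theta+\sqrt{1+\cos^2\theta}\ge1$. Solving the recurrence for $U_k$ gives
\begin{equation*}
U_k(e^{\ii\theta})=\frac{\lambda(\theta)^{k+1}-(-\lambda(\theta))^{-k-1}}{\lambda(\theta)+\lambda(\theta)^{-1}}\ge0.
\end{equation*}
For $a\equiv k\pmod2$, Fourier inversion gives
\begin{equation*}
d_k(a)=\frac1\pi\int_{-\pi/2}^{\pi/2}U_k(e^{\ii\theta})\cos(a\theta)\,d\theta.
\end{equation*}
The function $\lambda$ attains its maximum $\alpha$ only at $0$, and $\lambda''(0)<0$. By Laplace's method, there is a constant $\kappa>0$ such that
\begin{equation*}
\max_a d_k(a)\le(\kappa+o(1))\frac{\alpha^k}{\sqrt k},\qquad\text{and}\qquad d_k(a)=(\kappa+o(1))\frac{\alpha^k}{\sqrt k}\quad\text{for bounded }a\equiv k\pmod 2.
\end{equation*}

Put $X=\kappa\alpha^{2n-r}/\sqrt{2n}$. The following estimates are uniform in $c$ and in $w\ge n$. Each periodic sum in $\bar d_{2n-r}(2-r)$ and in $L_r$ has a single non-zero term. Since $(1+1/\alpha)^2=2$, we get
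\begin{equation*}
\bar d_{2n-r}(2-r)=(1+o(1))X\qquad\text{and}\qquad L_r=(2+o(1))X.
\end{equation*}
For $k<n$, a residue class modulo $2w$ has at most one element in $[-k,k]$. So $|\dd_k(\cdot)|\le\max_ad_k(a)$. Together with \eqref{eqn:T}, this yields
\begin{equation*}
(T-1)|f|\le\left(\frac1{\sqrt2}+o(1)\right)X\qquad\text{and}\qquad E_r=O\left(\frac{\alpha^{2n}}n\right)=o(X).
\end{equation*}
Propositions \ref{prop:lost}--\ref{prop:long} now give $C^-(e)\ge(1-1/\sqrt2-o(1))X$ and $C^+(e)\ge2r\,C^-(e)-o(X)$, as required.
\end{proof}

\section{Stronger bounds for covers of width four}
\label{sec:narrow}

Theorem~\ref{thm:wide} compares the cycles gained with the cycles lost. When the width $w$ is fixed, we can instead compare the net gain with the number of all cycles. We do so for $w=4$.

\subsection{Result.}

\begin{theorem}
\label{thm:narrow}
For all sufficiently large $n$, the digraph $D=D_{4,n}$ satisfies $C(D^e)>1.06\,C(D)$ for every edge $e$.
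\end{theorem}

The proof replaces Lemma~\ref{lem:determinant} with an asymptotic count of pairs of tracks. Throughout this section, let
\begin{equation*}
\theta=\frac\pi8,\qquad s_k=\sin(k\theta),\qquad\lambda=\cos\theta+\sqrt{1+\cos^2\theta}\approx2.28533,\qquad\nu=\frac1\lambda\approx0.43757.
\end{equation*}
Note that $2\cos\theta+\nu=\lambda$.

\subsection{Counting pairs of long tracks.}
A \textit{state} at a given time is an ordered pair of distinct positions modulo $8$. Represent it as $(x,x')$ with $0<x'-x<8$, and give it the weight $H=\nu^is_{x'-x}$, where $i$ is the number of midpoints in the pair. This weight is positive. It is unchanged by exchanging the two points, and by applying $\gamma$. Summing $\sin^2\phi=(1-\cos2\phi)/2$ over all pairs of positions shows that the sum of $H^2$ over the states at any one time is
\begin{equation*}
N=8(1+\nu^2)^2.
\end{equation*}

\begin{lemma}
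\label{lem:perron}
Let $\xi$ and $\xi'$ be states at times $k$ apart. With positions taken modulo $8$, the number of pairs of tracks that lead from $\xi$ to $\xi'$ without meeting is $(1+o(1))\lambda^{2k}H(\xi)H(\xi')/N$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Record the point $(x,t)$ by the residue $a=x-t$ modulo $8$. An even residue $a$ can move to $a$, $a-1$, or $a-2$, and an odd residue must move to $a-1$. So the number in question is an entry of $M^k$, for a fixed $0$--$1$ matrix $M$ indexed by states.

We check that $M$ is primitive. Call a state \textit{even} if both its residues are even. An even state can stay where it is. Any even state can reach any other, since moving both residues by $-2$ rotates the pair, while moving just one to a free even residue changes the gap by $\pm2$. Further, every state has an even successor. Indeed, two odd residues have distinct successors, and an even residue has two even successors to choose from. In the same way, every state has an even predecessor.

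Next, give $(x,t)$ the value $e^{\ii\theta x}$ if it is a vertex, and $\nu e^{\ii\theta x}$ if it is a midpoint. The values of the successors of a point add up to $\lambda$ times its own value, and so do those of its predecessors. The weight of $(x,x')$ is the imaginary part of the value of $x'$ times the conjugate of the value of $x$. Summing this expression over all pairs of steps therefore multiplies it by $\lambda^2$. As in Lemma~\ref{lem:order}, the new gap lies in $[0,8]$, and the pairs with gap $0$ or $8$ contribute nothing. Hence $H$ is a positive left and right eigenvector of $M$ with eigenvalue $\lambda^2$. The Perron--Frobenius theorem gives $\lambda^{-2k}M^k\to HH^{\mathsf T}/N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:narrow}.}
There are $O(\alpha^n)=o(\lambda^{2n})$ cycles of winding number $1$. A cycle of winding number $2$, together with an ordering $(y,z)$ of its points in layer $0$, corresponds to a pair of tracks from the state $(y,z)$ at time $0$ to the state $(c-z,c-y)$ at time $n$ that do not meet. By lemmas \ref{lem:winding} and \ref{lem:perron},
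\begin{equation*}
C(D)=\left(\tfrac12+o(1)\right)\lambda^{2n}.
\end{equation*}

We decompose the paths that go around twice as in the proofs of propositions \ref{prop:lost}--\ref{prop:long}, and estimate each $K(p,q;y,z)$ by Lemma~\ref{lem:perron}. Uniformly in $c$, we obtain
\begin{equation}
\label{eqn:relative}
\frac{C^+(e)-C^-(e)}{C(D)}\ge\frac{W_r^+-W_r^-}{\lambda^{2r}N/2}-o(1).
\end{equation}
Here $W_r^-$ and $W_r^+$ are the sums, for lost and gained cycles respectively, of the weight of $(p,q)$ at time $r$ times the weight of $(z,y)$ at time $0$. A pair of coinciding positions has weight zero.

To evaluate the sums, put $A_y=s_{y-2}+\nu s_{y-1}$. To four decimal places,
\begin{equation*}
(A_2,\dots,A_7)=(0.1675,\ 0.6921,\ 1.1114,\ 1.3615,\ 1.4043,\ 1.2333).
\end{equation*}
Consider an admissible segment from $y$ to $q$, of whose ends $i$ are midpoints. It contributes $\nu^is_ys_{q-2+r}$ to $W_r^-$. Summing over $p\in P$ and $z\in Z$, and using $s_k=s_{8-k}$, we find that it contributes $\nu^iA_yA_{10-r-q}$ to $W_r^+$.

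\vspace{3pt}
\noindent\textit{Case 1.} The edge $e$ is short. For both sums, the admissible pairs $(y,q)$ are $(2,3)$, $(4,3)$, $(4,5)$, $(6,5)$, and $(6,7)$, which have $i=0$, and $(y,y)$ for $2\le y\le7$, which have $i=1$. Hence
\begin{align*}
W_1^-&=2s_2^2+2s_2s_4+s_4^2+2\nu(s_1s_2+s_2s_3+s_3s_4)<5.04,\\
W_1^+&=2A_2A_6+2A_4A_6+A_4^2+2\nu(A_2A_7+A_3A_6+A_4A_5)>7.17.
\end{align*}
Since $\lambda^2N/2<29.7$, the fraction on the right of \eqref{eqn:relative} exceeds $0.07$.

\vspace{3pt}
\noindent\textit{Case 2.} The edge $e$ is long. We group the segments by their middle position $x$, and sum over the two ends separately. For lost cycles, $1\le x\le7$, and each end gives a factor of $\lambda s_x$ if $x$ is odd, and $s_x$ if $x$ is even. So
\begin{equation*}
W_2^-=2\lambda^2+2<12.45.
\end{equation*}
For gained cycles, $2\le x\le6$. Let $B_x=A_x$ for even $x$, and $B_x=A_{x-1}+\nu A_x+A_{x+1}$ for odd $x$, so that $B_3\approx1.5817$ and $B_5\approx3.1114$. Taking both families of paths in Proposition~\ref{prop:long} into account, we get
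\begin{equation*}
W_2^+=2\sum_{x=2}^6B_xB_{8-x}>23.08.
\end{equation*}
Since $\lambda^4N/2<155$, the fraction on the right of \eqref{eqn:relative} exceeds $0.068$.

\vspace{3pt}
In both cases, the theorem follows from \eqref{eqn:change} and \eqref{eqn:relative}.\qed

\section{Summary and outlook}

We have shown that \'Ad\'am's conjecture fails for simple digraphs, and indeed for $3$-regular oriented graphs with no short directed cycles. Two properties of our examples are responsible. Locally, they share the growth rate $1+\sqrt2$ of the multigraph of Goenka \textit{et al.}~\cite{Goenka}, which is large enough to make a backward step profitable. Globally, the reflection keeps every cycle from going around more than twice.

Our arguments leave the following questions unanswered.

\begin{itemize}
\item Does the conjecture hold for tournaments? Our construction depends on the inability of disjoint walks to pass each other, and gives no information about this case.

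\item What is the smallest order of a simple counterexample? Theorem~\ref{thm:main} shows that it is at most $36$. We also do not know whether there is a $2$-regular simple counterexample.

\item Among strongly connected oriented graphs, is $\min_eC^+(e)/C^-(e)$ bounded by an absolute constant? Such a bound would be an approximate form of \'Ad\'am's conjecture. By Theorem~\ref{thm:wide}, the constant would have to be at least $2$.
\end{itemize}

\end{document}
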